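\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[$q$-Bessel state sums for closed $3$-manifolds]{$q$-Bessel state sums for closed hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Summing products of Jackson's third $q$-Bessel functions over an ideal triangulation gives the 3D index of a cusped $3$-manifold. For closed $3$-manifolds Gang and Yonekura proposed a sum of the same kind, which is computed from a surgery presentation and need not converge. We prove that for every closed oriented hyperbolic $3$-manifold it converges absolutely on any presentation with the least number of tetrahedra. The sum is then a holomorphic function of $q^{1/2}$ on the unit disc, with constant term $1$. The proof also gives every such manifold a combinatorial substitute for a positively oriented spun triangulation.
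\end{abstract}

\section{Introduction}
A family of $6j$-symbols that satisfies the Biedenharn--Elliott identity suggests a state sum: place a symbol on each tetrahedron of a triangulated $3$-manifold, multiply, and sum over all labels. Groenevelt \cite{Gr14}, \cite{Gr} showed that the $6j$-symbols for the infinite dimensional representations of the quantized function algebra $\mathcal A_q(\mathrm{SU}(2))$ are Jackson's third $q$-Bessel functions, and in \cite{Gr} he studied the $3nj$-symbols built from them. The labels now run over $\Z$, so the first question about a state sum is whether it exists.

For manifolds with torus cusps the answer is known. The $q$-Bessel function coincides with the tetrahedron index of Dimofte, Gaiotto and Gukov \cite{DGG}, as has been noted by Celoria \cite{Ce}, and the state sum is their 3D index. It converges precisely on $1$-efficient ideal triangulations, and every cusped hyperbolic $3$-manifold has one \cite{Gar}, \cite{GHRS}. For closed manifolds Gang and Yonekura \cite{GY} derived from physics a Dehn filling formula, which expresses the index as an infinite sum of indices of a link exterior. Gang \cite{Ga} conjectured that for a hyperbolic manifold the result is an infinite series beginning with $1$. Celoria, Hodgson and Rubinstein \cite{CHR} proved the filling formula for standard cusps when another cusp is left unfilled. They also computed many closed examples, and pointed out that the index of a closed manifold has no mathematical definition. To our knowledge, convergence was available only for particular families and for sufficiently long fillings. A positively oriented spun triangulation would guarantee convergence. But in contrast with the cusped case \cite{Ge}, such triangulations can fail to exist along a given geodesic, and for the manifold $\mathrm{Vol3}$ none is expected along any geodesic \cite{FPS}.

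In this paper we settle the existence problem. We show that \emph{for every closed oriented hyperbolic $3$-manifold the Gang--Yonekura sum converges absolutely on any surgery presentation with the least number of tetrahedra, and equals $1+O(q^{1/2})$}. The convergence holds both formally and analytically for $|q|<1$; see Theorem \ref{thm:main}. This proves the convergence and the leading term predicted by Gang, for these presentations. We do not prove that the sum is independent of the presentation, nor that it has infinitely many nonzero coefficients.

Each term of the sum is represented by an embedded surface, and the order of the term is bounded below by minus its Euler characteristic. This interpretation goes back to Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR}. We then show that a surface of nonnegative Euler characteristic would lead to a smaller presentation. Simplifying a manifold by cutting along a closed normal surface is a technique of Matveev \cite{Mat} and of Jaco and Rubinstein \cite{JR}; see also \cite{BPHH}. We add two observations to it. After cutting along a \emph{spun} surface, the Dehn filling that caps off its ends costs nothing. And if complexity is minimized over all link exteriors in the manifold at once, then the class of competitors is closed under cutting along spheres and tori.

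Section \ref{sec:weights} contains the estimates for $q$-Bessel functions. In Section \ref{sec:sums} we define the state sum and give a criterion for convergence. The surfaces are constructed in Section \ref{sec:surfaces}, where we also cut along them. In Section \ref{sec:minimal} we prove the main theorem and draw some consequences.\\

\textit{Notations.} We write $t=-q^{1/2}$ and $(q;q)_k=\prod_{j=1}^k(1-q^j)$. The order of a Laurent series is its lowest exponent of $t$. For a vector $S$ we let $|S|$ be the sum of the absolute values of its coordinates. For a class $\ga$ in the first homology of a torus, $|\ga|$ is its divisibility, with $|0|=0$. All $3$-manifolds are orientable.

\section{$6j$-symbols as tetrahedral weights} \label{sec:weights}
For $\nu,m\in\Z$, Jackson's third $q$-Bessel function is given by
\begin{equation} \label{eq:J}
J_\nu(q^m;q)=q^{\frac12m\nu}\sum_{k\geq\max(0,-\nu)}\frac{(-1)^kq^{\frac12k(k+1)+km}}{(q;q)_k(q;q)_{k+\nu}} .
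\end{equation}
With $q^2$ replaced by $q$, the $6j$-symbols of \cite[Prop.~3.4]{Gr} are $t^mJ_\nu(q^m;q)$. We use the normalization
\[
J_\De(a,b,c)=t^{-b}J_{a-b}(q^{c-b};q),\qquad a,b,c\in\Z,
\]
which is the tetrahedral weight of \cite{GHRS}. The following properties are known, see \cite{KS}, \cite{GHRS}. We include the short proof.

\begin{lemma} \label{lem:weight}
The weight $J_\De$ has the following properties:
\begin{enumerate}[(i)]
\item It is symmetric in $a,b,c$, and $J_\De(a+1,b+1,c+1)=t^{-1}J_\De(a,b,c)$.
\item If $\min(a,b,c)=0$ and $e=ab+bc+ca$, then $J_\De(a,b,c)\in q^{e/2}(1+q\Z[[q]])$, and for $|q|<1$
\[
|J_\De(a,b,c)|\leq C(|q|)\,|t|^{e},\qquad C(x)=\prod_{j\geq1}\frac{1+x^j}{1-x^j}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The shift relation is clear from the definition. Shifting $k$ in \eqref{eq:J} gives $J_{-\nu}(q^m;q)=t^\nu J_\nu(q^{m+\nu};q)$, which is the symmetry in $a$ and $b$. Now write $1/(q;q)_{k+\nu}=(q^{k+\nu+1};q)_\infty/(q;q)_\infty$ and expand the numerator by Euler's formula. This gives
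\[
J_\nu(q^m;q)=\frac{q^{\frac12m\nu}}{(q;q)_\infty}\sum_{j,k\geq0}\frac{(-1)^{j+k}q^{\frac12(j+k)(j+k+1)+j\nu+km}}{(q;q)_j(q;q)_k},
\]
which is symmetric in $\nu$ and $m$. So $J_\De$ is symmetric in $a$ and $c$.

For (ii) we may assume $b=0$, so that $J_\De(a,b,c)=J_a(q^c;q)$ with $a,c\geq0$. The leading term is read off from \eqref{eq:J}. The bound follows from $|(q;q)_k|\geq(|q|;|q|)_k$ and Euler's formula.
\end{proof}

\section{State sums} \label{sec:sums}
\subsection{Normal classes}
Let $N$ be a compact connected oriented $3$-manifold whose boundary consists of $r\geq1$ tori $\pa_1N,\ldots,\pa_rN$. Let $\T$ be an ideal triangulation of $N$ with $n$ tetrahedra. Each tetrahedron has three types of normal quadrilateral, and each type faces a pair of opposite edges. We index the coordinates of $\R^{3n}$ by these types, and write $S_j=(a_j,b_j,c_j)$ for the coordinates of $S$ in the $j$-th tetrahedron.

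We recall some facts from \cite{KR}, \cite[\S6]{GHHR}; they are summarized in \cite[\S2.1]{CHR}. The space $Q\subset\R^{3n}$ of solutions of Tollefson's $Q$-matching equations is spanned by the following vectors:
\begin{itemize}
\item for each tetrahedron the vector $T_j$, which is $(1,1,1)$ there and zero elsewhere;
\item for each edge $e$ the vector $E_e$, which counts how often each type faces $e$;
\item for each oriented essential simple closed normal curve $\ga\subset\pa N$ the vector $P_\ga$, which is the signed count of the corners that $\ga$ cuts off.
\end{itemize}
There are linear maps $\chi:Q\to\R$ and $\pa=(\pa_1,\ldots,\pa_r):Q\to H_1(\pa N;\R)$ with
\begin{equation} \label{eq:chi}
\begin{gathered}
\chi(T_j)=-1,\qquad \chi(E_e)=-2,\qquad \chi(P_\ga)=0,\\
\pa T_j=\pa E_e=0,\qquad \pa P_\ga=2[\ga].
\end{gathered}
\end{equation}
Both take integral values on $Q\cap\Z^{3n}$.

By a \emph{class} we mean a vector $S\in Q\cap\Z^{3n}$ with $\min(a_j,b_j,c_j)=0$ for all $j$. Every integral solution differs from exactly one class by a combination of the $T_j$. We put
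\[
\de(S)=\sum_{j=1}^n(a_jb_j+b_jc_j+c_ja_j),
\]
and we call a class \emph{embedded} if $\de(S)=0$. The 3D index of $\T$ at $\ga\in H_1(\pa N;\Z)$ is
\[
I_\T^\ga(q)=\sum_{\pa S=\ga}t^{-\chi(S)}\prod_{j=1}^nJ_\De(S_j),
\]
where the sum runs over classes.

\subsection{The Gang--Yonekura sum}
A \emph{presentation} of a closed oriented $3$-manifold $M$ is a pair $(\T,\mu)$. Here $\T$ is as above, and $\mu=(\mu_1,\ldots,\mu_r)$ consists of primitive classes $\mu_i\in H_1(\pa_iN;\Z)$ such that Dehn filling $N$ along $\mu$ gives $M$. For $\ga\in H_1(\pa_iN;\Z)$ define
\[
K_i(\ga)=\frac{(-1)^{|\ga|}}2\times
\begin{cases}
q^{\frac12|\ga|}+q^{-\frac12|\ga|}, & \mu_i\cdot\ga=0,\\
-1, & \mu_i\cdot\ga=\pm2,\\
0, & \text{otherwise}.
\end{cases}
\]
This is the kernel of \cite{GY}, in the form given in \cite{CHR}. The Gang--Yonekura sum is $\sum_\ga K_1(\ga_1)\cdots K_r(\ga_r)I_\T^\ga$. Written out, it is
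\begin{equation} \label{eq:sum}
I_{\T,\mu}(q)=\sum_{S\in\Q_\mu}w(S),\qquad w(S)=t^{-\chi(S)}\prod_{i=1}^rK_i(\pa_iS)\prod_{j=1}^nJ_\De(S_j),
\end{equation}
where $\Q_\mu$ is the set of classes with $\mu_i\cdot\pa_iS\in\{0,2,-2\}$ for all $i$. For any class $S$ let
\begin{equation} \label{eq:d}
d(S)=-\chi(S)+\de(S)-\sum_{i:\ \pa_iS\in\Z\mu_i}|\pa_iS| .
\end{equation}
By Lemma \ref{lem:weight}, for $S\in\Q_\mu$ the term $w(S)$ has order exactly $d(S)$, and
\begin{equation} \label{eq:bound}
|w(S)|\leq C(|q|)^n\,|t|^{d(S)},\qquad 0<|q|<1.
\end{equation}
We say that \eqref{eq:sum} \emph{converges absolutely} if only finitely many terms have order below any given bound. In that case the terms can be summed in any order.

Call $S\in Q$ \emph{meridional} if $\pa_iS\in\R\mu_i$ for all $i$. The next result is the analog for closed manifolds of the convergence criterion in \cite{Gar}, \cite{GHRS}.

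\begin{prop} \label{prop:criterion}
The sum \eqref{eq:sum} converges absolutely if and only if $d(S)>0$ for every nonzero embedded meridional class $S$. In that case there is an $\eps>0$ such that $d(S)\geq\eps|S|$ for all but finitely many $S\in\Q_\mu$.
\end{prop}
\begin{proof}
If $S\neq0$ is embedded and meridional and $d(S)\leq0$, then $d(lS)=l\,d(S)\leq0$ for all $l\geq1$. So the condition is necessary.

Now assume the condition. Choose $\lambda_i\in H_1(\pa_iN;\Z)$ with $\mu_i\cdot\lambda_i=1$, and put
\begin{equation} \label{eq:f}
k_i(S)=\pa_iS\cdot\lambda_i,\qquad f(S)=-\chi(S)-\sum_{i=1}^r|k_i(S)|,\qquad S\in Q.
\end{equation}
Then $d\geq f+\de$ on classes, with equality on meridional classes. Let $W\in Q$ be a nonzero nonnegative meridional vector with $\de(W)=0$. The nonnegative meridional vectors whose support is contained in that of $W$ form a rational polyhedral cone. So $W$ is a positive combination of nonzero embedded meridional classes. Since $f$ is concave and positively homogeneous, it follows that
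\begin{equation} \label{eq:positive}
f(W)>0.
\end{equation}

Suppose that there is no $\eps$ as stated. Then there are $S^{(l)}\in\Q_\mu$ with $|S^{(l)}|\to\infty$ and $\limsup d(S^{(l)})/|S^{(l)}|\leq0$. We may assume that $S^{(l)}/|S^{(l)}|$ has a limit $W$. This limit is nonzero and nonnegative, and it is meridional because $|\mu_i\cdot\pa_iS^{(l)}|\leq2$. We have $\de(W)=0$, since otherwise $d(S^{(l)})$ would grow quadratically. From $d\geq f$ we get $f(W)\leq0$, contradicting \eqref{eq:positive}.
\end{proof}

\section{Surfaces} \label{sec:surfaces}
Throughout this section $(\T,\mu)$ is an arbitrary presentation with $n$ tetrahedra.

\subsection{The surface of a class}
A \emph{long disc} in a tetrahedron is a properly embedded disc whose boundary is a normal curve that separates the four vertices into two pairs. Quadrilaterals and octagons are examples. The following construction is the usual one for spun normal surfaces \cite{KR}, \cite{Ti}, with long discs in place of crossing quadrilaterals; compare \cite{GHHR}.

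\begin{lemma} \label{lem:surface}
For every nonzero class $S$ there is a nonempty embedded surface $\Si$ in the interior of $N$, with finitely many components, having the following properties:
\begin{enumerate}[(i)]
\item $\Si$ meets each tetrahedron in normal triangles and finitely many parallel long discs, and every component of $\Si$ contains a long disc.
\item At the $i$-th cusp $\Si$ has $|\pa_iS|$ ends. They are half-open annuli made of normal triangles, and they spiral into the cusp with the slope of $\pa_iS$.
\item $-\chi(\Si)\leq-\chi(S)+\de(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a tetrahedron in which the coordinates of $S$ are $a,b,0$ in some order. Take the boundary arcs of these $a+b$ quadrilaterals, and redraw them disjointly in each face without changing their types. The resulting normal curve system meets the three pairs of opposite edges in $a$, $b$ and $a+b$ points per edge. The boundary of the tetrahedron is the quotient of a flat torus by $-1$, and a system of straight lines there has the same edge weights. So the system consists of $\gcd(a,b)$ parallel curves, each separating the vertices into two pairs; here $\gcd(0,0)=0$. Span these curves by disjoint long discs. Then add an infinite sequence of normal triangles at each corner, converging to the ideal vertex.

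In each face, match the arcs of a given type coming from the two sides, in order, starting from the centre of the face. The numbers of arcs are the same as for the quadrilaterals of $S$. Therefore the $Q$-matching equations say precisely that this matching closes up around every edge, and we obtain an embedded surface. Number the triangles at each corner in the direction of the cusp. Far enough out, transporting a triangle along a loop $g\subset\pa_iN$ changes its number by $\pm\,\pa_iS\cdot g$. If $\pa_iS=0$, the triangles far out form boundary parallel tori. If $\pa_iS\neq0$, they form $|\pa_iS|$ spiralling annuli, and no component consists only of triangles at this cusp. Let $\Si$ be the union of the components that contain a long disc. Then (i) and (ii) hold.

To compute $\chi(\Si)$, extend $-\chi$ to a linear form $S\mapsto\al\cdot S$ on $\R^{3n}$. Give each edge of a tetrahedron the angle $\pi\al_s$, where $s$ is the quadrilateral type facing it. By \eqref{eq:chi} the angles add up to $\pi$ in each normal triangle and to $2\pi$ around each edge, and essential curves in the cusps have total turning zero. Define the curvature of a disc with $l$ corners as its angle sum minus $(l-2)\pi$. After truncating the ends, the combinatorial Gauss--Bonnet formula shows that $2\pi\chi(\Si)$ is the total curvature of the discs. A triangle has curvature $0$, and a quadrilateral of type $s$ has curvature $-2\pi\al_s$. The $\gcd(a,b)$ long discs in a tetrahedron together have the same corners as the $a+b$ quadrilaterals they replace. Hence
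\[
\chi(\Si)=\chi(S)-\sum\big(a+b-\gcd(a,b)\big),
\]
summed over the tetrahedra. Finally $a+b-\gcd(a,b)\leq ab$ for all integers $a,b\geq0$, which gives (iii).
\end{proof}

Let $F$ be a component of $\Si$. Let $X_F$ be obtained from $N$ by Dehn filling along $\mu_i$ exactly those boundary tori at which $F$ has ends of slope $\mu_i$. Truncate all ends of $F$, and cap off those of slope $\mu_i$ by meridian discs. This gives a compact connected properly embedded surface $\bar F\subset X_F$, whose boundary curves, if any, are essential in $\pa X_F$. By \eqref{eq:d} and Lemma \ref{lem:surface},
\begin{equation} \label{eq:dchi}
d(S)\geq-\sum_F\chi(\bar F),
\end{equation}
where $F$ runs over the components of $\Si$.

\subsection{Cutting along a spun surface}
We use Matveev's complexity \cite{Mat}. A compact polyhedron is \emph{almost simple} if the link of each point embeds in the complete graph $K_4$. A point whose link is all of $K_4$ is a \emph{true vertex}. A \emph{spine} of a compact connected $3$-manifold $X$ is a subpolyhedron onto which $X$ collapses, where a ball is first removed if $X$ is closed. The \emph{complexity} $c(X)$ is the least number of true vertices of an almost simple spine. An ideal triangulation with $n$ tetrahedra is dual to a spine with $n$ true vertices.

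Cutting a manifold along a surface means removing an open regular neighbourhood of it. The surface may be one-sided.

\begin{prop} \label{prop:cut}
Every component of the manifold obtained by cutting $X_F$ along $\bar F$ has complexity at most $n-1$.
\end{prop}
\begin{proof}
At each cusp where $F$ has no ends, choose a boundary parallel torus of normal triangles beyond $F$, and remove the part of the cusp behind it. At the other cusps $F$ has infinitely many triangles at every corner. So $F$ and the chosen tori divide what is left of each tetrahedron into compact balls, which we call pieces. They divide each face into one central hexagon and a number of rectangles.

Draw a tripod in each hexagon and an arc in each rectangle, ending at the midpoints of those sides that lie on edges of $\T$. On the boundary of a piece $\Pi$ these form a graph $\Gamma$. This graph is a spine of the planar surface in which $\Pi$ meets the faces. We choose a polyhedron $P_\Pi\subset\Pi$ with $P_\Pi\cap\pa\Pi=\Gamma$ as follows.
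\begin{enumerate}[(a)]
\item If $\Pi$ lies between two parallel discs, then $\Gamma$ is a circle. Take for $P_\Pi$ the middle disc.
\item If the tetrahedron contains no long disc of $F$, there is one further piece, bounded by four triangles. Here $\Gamma=K_4$, and we take the cone on $\Gamma$. It has one true vertex.
\item If the tetrahedron contains a long disc of $F$, there are two further pieces, each bounded by one long disc and two triangles. Here $\Gamma$ is a trivalent spine of a pair of pants, so it is a theta graph or a dumbbell. For a theta graph take the cone on $\Gamma$. For a dumbbell, span its two circles by disjoint discs. The region between these is a cylinder $D^2\times[0,1]$, in which the bar of the dumbbell is $\{p\}\times[0,1]$ with $p\in\pa D^2$. Take the two discs together with the strip $[0,p]\times[0,1]$. In both cases $P_\Pi$ is almost simple and has no true vertex.
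\end{enumerate}
In each case $\Pi\setminus P_\Pi$ is a half-open collar on the discs that bound $\Pi$, and the collars can be chosen to agree on the faces.

Let $P$ be the union of the $P_\Pi$. Near a face, $P$ is the product of an interval with tripods and arcs. Near a point where it meets an edge of $\T$, it is a disc. So $P$ is locally almost simple, and the manifold cut along $F$ is a regular neighbourhood of $P$. True vertices arise only from (b). Since $F$ contains a long disc, there are at most $n-1$ of them.

It remains to deal with a cusp at which $F$ has $m\geq1$ ends. Far out in this cusp all pieces are of type (a). So there $P$ consists of $m$ spiralling annuli, which alternate with the $m$ ends of $F$. After a homeomorphism of the cusp $T^2\times[0,\infty)$, all $2m$ annuli are vertical. Truncate the cusp at a level torus. Then $F$ divides this torus into $m$ annuli, and their cores are the boundary curves of the truncated $P$.

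If the slope of the ends is not $\mu_i$, nothing more is needed. If it is $\mu_i$, the capping discs of $\bar F$ divide the filling solid torus into $m$ slices $D^2\times[0,1]$. Each slice is attached along one of the $m$ annuli. We add its middle disc $D^2\times\{\frac12\}$ to $P$. This disc is glued along a free boundary curve of $P$, so it creates no singular point.

The result is a compact almost simple polyhedron with at most $n-1$ true vertices. Its components are spines of the components of $X_F$ cut along $\bar F$.
\end{proof}

\section{Minimal presentations} \label{sec:minimal}
From now on $M$ is a closed connected oriented hyperbolic $3$-manifold. So $M$ is irreducible, and every torus in $M$ is compressible.

\subsection{Manifolds that fill to $M$}
Let $\cC$ be the class of compact connected $3$-manifolds from which a manifold homeomorphic to $M$ can be obtained by attaching balls and solid tori along all boundary components. It contains $M$ and all link exteriors in $M$. No member of $\cC$ becomes Seifert fibred when its boundary spheres are capped off, because a Dehn filling of a Seifert fibred manifold is never hyperbolic.

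\begin{lemma} \label{lem:class}
Let $X\in\cC$, and let $G$ be a finite disjoint union of spheres and tori in the interior of $X$. Then each component of $G$ separates $X$, and some component of $X$ cut along $G$ belongs to $\cC$.
\end{lemma}
\begin{proof}
By induction we may assume that $G$ is connected. Regard $X$ as a submanifold of $M$. We claim that $G$ separates $M$, and that one of its two sides, say $Y$, belongs to $\cC$. Every attached ball or solid torus lies on one side of $G$, so the claim implies $X\cap Y\in\cC$.

A sphere $G$ bounds a ball, and we take for $Y$ the other side. A torus $G$ has a compressing disc $D$ in $M$. Compressing along $D$ gives a sphere, which bounds a ball $B$. Hence $G$ separates. The side of $G$ that contains $D$ is obtained by attaching a $1$-handle either to $B$ or to the closure of $M\setminus B$. In the first case this side is a solid torus, and we take for $Y$ the other side. In the second case this side is $M\#(S^1\times D^2)$. It has a Dehn filling $M\#S^3$, so we take it as $Y$.
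\end{proof}

We need the following results of Matveev \cite[\S\S2.1, 2.2, 4.2]{Mat}; see also the survey \cite{Mar}.
\begin{enumerate}[(M1)]
\item Complexity does not change when an open ball is removed, and it is additive under connected sum.
\item If $X$ is cut along an incompressible torus, then each component has complexity at most $c(X)$.
\item Let $X$ be irreducible and boundary irreducible, without essential annuli, and different from $D^3$, $S^3$, $\R P^3$ and $L(3,1)$. Then $X$ has a special spine with $c(X)$ true vertices. It is dual to a one-vertex triangulation if $X$ is closed, and to an ideal triangulation otherwise.
\end{enumerate}
Put
\[
m(M)=\min_{X\in\cC}c(X).
\]
We call a presentation of $M$ \emph{minimal} if no presentation of $M$ has fewer tetrahedra.

\begin{prop} \label{prop:minimal}
A minimal presentation of $M$ has exactly $m(M)$ tetrahedra, and $m(M)<c(M)$.
\end{prop}
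\begin{proof}
Take a special spine of $M$ as in (M3), and remove one of its open $2$-cells. What remains is an almost simple spine of the exterior of the knot formed by the dual edge. The true vertices on the boundary of the cell are no longer true vertices, and there is at least one of them. Hence $m(M)<c(M)$.

Let $X\in\cC$ have complexity $m(M)$. Cut $X$ along the spheres of a prime decomposition. By Lemma \ref{lem:class} and (M1), we may replace $X$ by one of the pieces with its boundary spheres capped off. So we may assume that $X$ is irreducible and that its boundary consists of tori. It is not a solid torus, so it is boundary irreducible. Next cut $X$ along its JSJ tori. By Lemma \ref{lem:class} and (M2), we may again replace $X$ by one of the pieces. This piece is not Seifert fibred, so it contains no essential torus or annulus. It is not closed, since otherwise $X=M$ and $c(X)>m(M)$.

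By (M3), $X$ has an ideal triangulation with $m(M)$ tetrahedra, and this gives a presentation of $M$. Conversely, a presentation with $n$ tetrahedra triangulates some $N\in\cC$, so $n\geq c(N)\geq m(M)$.
\end{proof}

\subsection{Convergence}
We can now prove our main result.

\begin{thm} \label{thm:main}
Let $M$ be a closed connected oriented hyperbolic $3$-manifold, and let $(\T,\mu)$ be any minimal presentation of $M$, with $r$ cusps. Then the following hold:
\begin{enumerate}[(i)]
\item Every nonzero class $S$ has $d(S)\geq1$. There is an $\eps>0$ such that $d(S)\geq\eps|S|$ for all $S\in\Q_\mu$.
\item The Gang--Yonekura sum \eqref{eq:sum} converges absolutely, and
\[
I_{\T,\mu}(q)\in 1+2^{-r}q^{\frac12}\,\Z[[q^{\frac12}]].
\]
\item As a series of functions of $q^{1/2}$, the sum converges absolutely and locally uniformly on the open unit disc. In particular, $I_{\T,\mu}$ is holomorphic there.
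\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:minimal}, $\T$ has $n=m(M)$ tetrahedra. Let $S$ be a nonzero class, and let $F$ be a component of its surface $\Si$. We first show that $\chi(\bar F)\leq-1$.

Suppose that $\chi(\bar F)\geq0$. Let $Z$ be a regular neighbourhood in $X_F$ of the union of $\bar F$ and the boundary tori that it meets. There are four possibilities.
\begin{itemize}
\item $\bar F$ is a sphere or a projective plane. Then $Z$ is a punctured $S^3$ or $\R P^3$.
\item $\bar F$ is a torus or a Klein bottle. Then $Z$ is an interval bundle over it, which is Seifert fibred.
\item $\bar F$ is a disc. Its boundary is essential, so $Z$ is a punctured solid torus.
\item $\bar F$ is an annulus or a M\"obius band. Foliate it by circles, and foliate the adjacent tori by circles parallel to its boundary curves. This extends to a Seifert fibration of $Z$.
\end{itemize}
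In every case the frontier of $Z$ in $X_F$ consists of spheres and tori, and $Z\notin\cC$. Since $X_F\in\cC$, Lemma \ref{lem:class} shows that some component $W$ of the closure of $X_F\setminus Z$ belongs to $\cC$. But this closure is homeomorphic to $X_F$ cut along $\bar F$. So Proposition \ref{prop:cut} gives $c(W)\leq n-1<m(M)$, a contradiction.

Now \eqref{eq:dchi} gives $d(S)\geq1$. By Proposition \ref{prop:criterion} the sum converges absolutely, and $d(S)\geq\eps|S|$ holds with finitely many exceptions. Decreasing $\eps$ removes the exceptions. This proves (i).

The term of the zero class is $w(0)=J_0(1;q)^n\in1+q\Z[[q]]$. Every other term has positive order and coefficients in $2^{-r}\Z$, which proves (ii). Finally, by (i) and \eqref{eq:bound} the sum is dominated by
\[
C(|q|)^n\sum_{S\in\Z^{3n}}|t|^{\eps|S|},
\]
which converges locally uniformly for $|t|<1$. This proves (iii).
\end{proof}

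The theorem can also be read as a statement about a given triangulation: if a hyperbolic filling does not produce an absolutely convergent sum beginning with $1$, then the filled manifold has a presentation with fewer tetrahedra. No orientable cusped hyperbolic manifold can be built from a single tetrahedron, and the manifold $X$ in the proof of Proposition \ref{prop:minimal} is hyperbolic by Thurston's theorem. So we obtain the following special case, which was checked numerically for small slopes in \cite{Ga}.

\begin{cor}
For the two-tetrahedron triangulations of the figure-eight knot exterior and of its sister, the Gang--Yonekura sum of every hyperbolic Dehn filling converges absolutely and has constant term $1$.
\end{cor}

\subsection{Angles}
Suppose that Thurston's gluing and filling equations for $(\T,\mu)$ have a positively oriented solution. Its dihedral angles are positive and add up to $\pi$ at each corner and to $2\pi$ around each edge, and they turn by $2\pi$ along each suitably oriented $\mu_i$. The following weaker structure always exists, in particular for $\mathrm{Vol3}$. It is the closed analog of the index structures of \cite{Gar}.

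\begin{cor} \label{cor:angles}
Let $(\T,\mu)$ be a minimal presentation of $M$. Choose one quadrilateral type in each tetrahedron, and choose signs $\sigma_1,\ldots,\sigma_r$. Then there is an $\al\in\R^{3n}$ that is positive on the chosen types and satisfies
\[
\al\cdot T_j=1,\qquad \al\cdot E_e=2,\qquad \al\cdot P_{\mu_i}=2\sigma_i
\]
for all tetrahedra, edges and cusps.
\end{cor}
\begin{proof}
Let $V\subset Q$ be the space of meridional vectors. With $k_i$ and $f$ as in \eqref{eq:f}, consider the linear form $\phi=-\chi+\sum_i\sigma_ik_i$ on $V$. By \eqref{eq:chi}, any extension of $\phi$ to $\R^{3n}$ satisfies the three equations.

Let $\De$ be the simplex spanned by the chosen coordinate vectors. We have $\phi\geq f$, so $\phi>0$ on $V\cap\De$ by Theorem \ref{thm:main} and \eqref{eq:positive}. Thus $\De$ is disjoint from the closed convex cone $\{S\in V\mid\phi(S)\leq0\}$. Choose a linear form $\psi$ that is positive on $\De$ and nonpositive on this cone. Then $\psi|_V=s\phi$ for some $s\geq0$. If $s>0$, take $\al=\psi/s$. If $s=0$, add a large multiple of $\psi$ to any extension of $\phi$.
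\end{proof}

\begin{remark}\*
\begin{enumerate}[(i)]
\item Some versions of the 3D index sum only over the classes with a prescribed $\Z/2$-homology class; see \cite{GHHR}. Our estimates hold term by term, so all these partial sums converge as well. The one that contains the zero class begins with $1$, and the others have positive order.
\item The Biedenharn--Elliott identity for $q$-Bessel functions \cite[Thm.~3.6(ii)]{Gr} is the identity behind the $2$--$3$ move. As in \cite{GHRS}, it shows that $I_{\T,\mu}$ is unchanged by such a move when both sums converge absolutely. A sequence of moves between two presentations may pass through presentations that violate the criterion of Proposition \ref{prop:criterion}. For this reason our argument does not show that all minimal presentations of $M$ give the same series, as the conjectured invariance in \cite{GY}, \cite{Ga}, \cite{CHR} predicts. Theorem \ref{thm:main} shows that this conjecture has content for every closed oriented hyperbolic $3$-manifold, and it names presentations from which the conjectured invariant can be computed.
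\end{enumerate}
\end{remark}

\end{document}
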